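\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Ordered expanders and the harmonic map heat flow]{On ordered expanders and non-uniqueness for the supercritical harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain, Ghoul and Miura proved that, in dimensions $3\le d\le 6$, singular corotational data can produce two harmonic map heat flows, each modelled on a stable expander and each satisfying the local energy inequality. We give a short, self-contained proof. The expanders form a strictly ordered family which reaches past the equator, and each solution is trapped between two neighbouring members of this family. The maximum principle also yields their uniqueness theorem, under weaker hypotheses.
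\end{abstract}

\subjclass[2020]{35K58, 58E20, 35A02, 35B51}
\keywords{harmonic map heat flow, expanders, non-uniqueness, comparison principle}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and its energy}

Let $d\ge3$. A map $u:[0,T)\times\R^d\to\mathbb S^d\subset\R^{d+1}$ evolves by the harmonic map heat flow if
\begin{equation}\label{flow}
u_t-\Delta u=|\nabla u|^2u,\qquad u(0)=u_0 .
\end{equation}
A solution in $H^1_{\rm loc}([0,T)\times\R^d)$ satisfies the \emph{local energy inequality} if
\begin{equation}\label{energy}
\begin{split}
\frac12\int_{\R^d}\tau(0,\cdot)|\nabla u_0|^2\,dx\ \ge\ \int_0^T\!\!\int_{\R^d}\Big[&\tau|u_t|^2-\frac12(\tau_t+\operatorname{div}X)|\nabla u|^2\\
&+(\partial_i\tau+X^i)\,\partial_iu\cdot u_t+\partial_iX^j\,\partial_iu\cdot\partial_ju\Big]\,dx\,dt
\end{split}
\end{equation}
for all functions $\tau\ge0$ and vector fields $X$ in $C_c^\infty([0,T)\times\R^d)$.

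\subsection{Weak solutions and the question of uniqueness}

Finite energy data always admit a weak solution (Chen--Struwe~\cite{CS}), but they may admit more than one (Coron~\cite{Coron}). Germain and Rupflin~\cite{GR} found distinct self-similar solutions with the same homogeneous data, all obeying the monotonicity formula. Some of these were known to Angenent, Ilmanen and Vel\'azquez, see~\cite{Ilmanen}, and they were also studied by Biernat and Bizo\'n~\cite{BB}. The main theorem of Germain, Ghoul and Miura~\cite{GGM} is that two of them survive corotational perturbations of the data, and that \eqref{energy} does not distinguish between the resulting flows. Our purpose is to give a simpler proof of that theorem.

\subsection{The equivariant reduction and expanders}

Put $r=|x|$ and $f(h)=\frac{d-1}{2}\sin 2h$. For corotational maps $u=(\cos h,\frac xr\sin h)$, with $h=h(t,r)$, the flow becomes
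\begin{equation}\label{pde}
h_t-\Delta h+\frac{f(h)}{r^2}=0,\qquad h(0)=h_0,
\end{equation}
where $\Delta=\partial_r^2+\frac{d-1}r\partial_r$. This equation is invariant under $h\mapsto-h$ and $h\mapsto\pi-h$. An \emph{expander} is a solution $\psi(r/\sqrt t)$. Its initial value is the constant $\psi(\infty)$, and
\begin{equation}\label{ode}
L\psi:=\psi''+\Big(\frac{d-1}{\rho}+\frac\rho2\Big)\psi'=\frac{f(\psi)}{\rho^2}.
\end{equation}
A \emph{profile} is a solution of \eqref{ode} in $C^1([0,\infty))$ with $\psi(0)=0$ (north pole) or $\psi(0)=\pi$ (south pole).

\subsection{Results}

The next three statements contain Theorems 1.1, 1.3 and 1.6 of~\cite{GGM}, numbered as in the arXiv version.

\subsubsection{Expanders}

\begin{theorem}\label{thm:profiles}
Let $\ell\in[0,\frac\pi2]$.
\begin{itemize}
\item[(i)] For $3\le d\le6$, exactly one north pole profile $\psi_N[\ell]$ has limit $\ell$ and takes its values in $[0,\frac\pi2]$.
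\item[(ii)] For $3\le d\le6$ there is $\delta^*>0$ such that each $\ell\in[\frac\pi2-\delta^*,\frac\pi2)$ is the limit of a south pole profile $\psi_S[\ell]$ which crosses $\frac\pi2$ exactly once.
\item[(iii)] For $d\ge7$ and $\ell<\frac\pi2$, exactly one profile has limit $\ell$. It is a north pole profile, again denoted by $\psi_N[\ell]$.
\end{itemize}
\end{theorem}

By $\psi_S[\ell]$ we always mean the profile constructed in Section~\ref{sec:ode}, which is the one chosen in~\cite{GGM}. For $3\le d\le6$ we also set $\psi_S[\frac\pi2]=\pi-\psi_N[\frac\pi2]$.

\subsubsection{Stability of expanders}

This is the main theorem.

\begin{theorem}\label{thm:main}
Let $\psi$ be any of the profiles $\psi_N[\ell]$, $\psi_S[\ell]$ above. Let $h_0$ be bounded and continuous on $[0,\infty)$, with $h_0(0)=\ell$. Then \eqref{pde} has a bounded solution $h$ on $[0,\infty)$ with the following properties.
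\begin{itemize}
\item[(i)] $h(t,r)-\psi(r/\sqrt t)\to0$ as $t+r\to0$.
\item[(ii)] If $\|h_0-\ell\|_{\infty}$ is small enough, then $|h(t,r)-\psi(r/\sqrt t)|\le C(d,\psi)\|h_0-\ell\|_{\infty}$ for all $t,r>0$.
\item[(iii)] If $r|h_0'|+r^2|h_0''|$ is bounded, then for some $T>0$ the map $u$ belongs to $H^1_{\rm loc}([0,T)\times\R^d)$, solves \eqref{flow} weakly, and satisfies \eqref{energy} with equality.
\end{itemize}
\end{theorem}

When $3\le d\le6$ and $\frac\pi2-\delta^*\le h_0(0)\le\frac\pi2$, the theorem applies to both $\psi_N$ and $\psi_S$. The two flows have the same data, and they differ by (i). The assumption $|h_0(r)-\ell|\lesssim r$ made in~\cite{GGM} is not needed.

\subsubsection{Uniqueness}

\begin{theorem}\label{thm:unique}
\begin{itemize}
\item[(i)] Let $3\le d\le6$, and let $h_0$ be bounded and continuous with $0\le h_0(0)<\frac\pi2$. There is $T=T(d,h_0)>0$ such that at most one bounded solution of \eqref{pde} on $[0,T)$ satisfies $0\le h\le\frac\pi2$ in some neighbourhood of $(t,r)=(0,0)$.
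\item[(ii)] Let $d\ge7$. Two bounded solutions of \eqref{pde} on an interval $[0,T)$ with the same data $h_0\in L^\infty$ coincide.
\end{itemize}
\end{theorem}

In~\cite{GGM}, part (i) also assumes the local energy inequality, bounds on two derivatives of $h_0$, and that $h$ keeps a positive distance from $\frac\pi2$ near $(0,0)$.

\subsection{Summary of the argument}

The proof in~\cite{GGM} perturbs one expander at a time. It uses analyticity in the shooting parameter and the asymptotics of the linearized ODE to build a weight. It then proves weighted linear estimates, and applies a fixed point argument to small perturbations. For large perturbations it glues a supersolution, and uses a continuation criterion to exclude blow-up.

We replace these steps by two observations.
\begin{itemize}
\item The profiles which stay below $\frac\pi2$ on the \emph{fixed} interval $[0,2\sqrt d]$ are strictly ordered on all of $(0,\infty]$. This follows from a Wronskian identity on that interval and a first order identity outside it. For $d\le6$ some of these profiles cross $\frac\pi2$ further out, so passing the equator requires no separate argument.
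\item The neighbours of an expander in this family are exact solutions, and can themselves serve as barriers. We solve \eqref{pde} outside a small ball, where it is globally Lipschitz and cannot blow up, with the expander as boundary value. Then we shrink the ball.
\end{itemize}
Theorem~\ref{thm:unique} follows from three explicit barriers which are infinite at $r=0$, with no $\ve$-regularity or blow-up analysis. Apart from elementary ODE theory, we rely only on the textbook facts (P1)--(P3) in Appendix~\ref{app}. The long-time convergence and Ginzburg--Landau results of~\cite{GGM} are not discussed here.

\subsection{Related results and sources}

\subsubsection{The harmonic map heat flow}
Several ingredients of Section~\ref{sec:ode} are known. The decay $\psi'=O(\rho^{-3})$ and the rescaling to a stationary harmonic map appear in~\cite{GR,BB}, and the phase plane analysis of that map is due to J\"ager and Kaul~\cite{JK}. The comparison of the derivative in the shooting parameter with $\rho\psi'$, and the use of a power weight when $d\ge7$, are taken from~\cite[Proposition 2.1]{GGM}. We reprove what we need. Without symmetry, expanders with homogeneous data were constructed by Deruelle and Lamm~\cite{DL}, and recently by Li~\cite{Li}, who deduces non-uniqueness for a large class of homogeneous harmonic maps. These works do not give Theorem~\ref{thm:main}, and we know of no earlier proof of it besides that in~\cite{GGM}.

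\subsubsection{Barrier methods}
Obtaining stability from an ordered family of special solutions is a classical idea; see Gui--Ni--Wang~\cite{GNW} for the nonlinear heat equation. Barriers built from expanders are used for mean curvature flow in~\cite{ClS,CDS}. In Section~\ref{sec:unique}, the second barrier is a variant of the stationary barriers of the two-dimensional flow~\cite{CD}. The third combines the concavity argument for sublinear equations~\cite{BO} with the geometric mean of two supersolutions, a device familiar from Hardy inequalities~\cite{DFP}.

\subsection{Plan of the paper}

Sections~\ref{sec:ode}, \ref{sec:stability} and~\ref{sec:unique} prove Theorems~\ref{thm:profiles}, \ref{thm:main} and~\ref{thm:unique} in turn. The main theorem does not depend on Section~\ref{sec:unique}. Appendix~\ref{app} contains the parabolic tools and the verification of \eqref{energy}.

\subsection{Notations and conventions}

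We write $A\lesssim B$ for $A\le CB$. A function is \emph{positive on $(\rho_0,\infty]$} if it is positive on $(\rho_0,\infty)$ and has a positive limit at infinity. A \emph{bounded solution} of \eqref{pde} on $[0,T)$ is a radial function $h\in L^\infty((0,T)\times\R^d)$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^d}\Big[-h(\xi_t+\Delta\xi)+\frac{f(h)}{r^2}\xi\Big]dx\,dt=\int_{\R^d}h_0\,\xi(0,\cdot)\,dx
\qquad\text{for all }\xi\in C_c^\infty([0,T)\times\R^d).
\end{equation}
We fix cutoffs $\chi_\ve(x)=\chi(|x|/\ve)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

\section{Analysis of the family of expanders}\label{sec:ode}

Throughout this section
$$
m(\rho)=\rho^{d-1}e^{\rho^2/4},\qquad R=2\sqrt d,
$$
so that $Lw=(mw')'/m$.

\subsection{First properties of the profiles}

With $\psi=\rho v$, equation \eqref{ode} with $\psi(0)=0$, $\psi'(0)=\alpha$ is equivalent to
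$$
v(\rho)=\alpha+\int_0^\rho\!\!\int_0^s\frac{\sigma^2m(\sigma)}{s^2m(s)}\,G(\sigma,v(\sigma))\,d\sigma\,ds,
\qquad G(\rho,v)=\frac{f(\rho v)-(d-1)\rho v}{\rho^3}-\frac v2 .
$$
The function $G$ is smooth on $\R^2$. The contraction principle therefore gives a unique solution near $0$, depending smoothly on $\alpha$, and it is global because $f$ is Lipschitz. We call this profile $\psi_\alpha$. Then $\psi_{-\alpha}=-\psi_\alpha$, and $\ph_\alpha=\partial_\alpha\psi_\alpha$ satisfies
\begin{equation}\label{lin}
L\ph_\alpha=\frac{f'(\psi_\alpha)}{\rho^2}\ph_\alpha,\qquad\ph_\alpha(0)=0,\quad\ph_\alpha'(0)=1 .
\end{equation}
By \eqref{ode}, $m\psi_\alpha'$ increases as long as $0<\psi_\alpha<\frac\pi2$. Hence, for $\alpha>0$,
\begin{equation}\label{mono}
\psi_\alpha'>0\ \text{ up to and including the first point where $\psi_\alpha=\tfrac\pi2$ (everywhere, if there is none).}
\end{equation}

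\subsection{Behavior at infinity}

\begin{lemma}\label{lem:tail}
Let $w\in C^1([0,\infty))$ solve $Lw=c\,w/\rho^2$, where $c$ is continuous and $|c|\le d-1$.
\begin{itemize}
\item[(i)] $|w'(\rho)|\le C(d)\rho^{-3}\max_{[0,1]}|w|$ for $\rho\ge1$. In particular $w(\infty)$ exists.
\item[(ii)] If $w\not\equiv0$, and if $w\ge0$ and $(mw)'\ge0$ at some point $\rho_0\ge R$, then $w>0$ on $(\rho_0,\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M(\rho)=\max_{[0,\rho]}|w|$. Integrating $(mw')'=c\,mw/\rho^2$ gives, for $\rho\ge1$,
$$
|w'(\rho)|\le\frac{(d-1)M(\rho)}{m(\rho)}\int_0^\rho s^{d-3}e^{s^2/4}\,ds\lesssim\frac{M(\rho)}{\rho^3}.
$$
Since $\rho^{-3}$ is integrable at infinity, Gronwall's lemma gives $M(\rho)\lesssim M(1)$.

(ii) Put $y=w'+(\frac{d-1}\rho+\frac\rho2)w$. Then
$$
(mw)'=my,\qquad y'=\Big(\frac12+\frac{c-(d-1)}{\rho^2}\Big)w,
$$
and the last bracket is positive for $\rho\ge R$. At $\rho_0$, the functions $mw$ and $y$ are nonnegative and not both zero. Each increases while the other is positive, so both are positive and increasing on $(\rho_0,\infty)$. If $w(\infty)$ were zero, (i) would give $w=O(\rho^{-2})$ and then $y\to0$, which is impossible.
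\end{proof}

Since $|f'|\le d-1$ and $f(0)=f(\frac\pi2)=0$, the lemma applies to $\psi_\alpha$, to $\psi_\alpha-\frac\pi2$ and to $\ph_\alpha$. By (i), $\psi_\alpha(\rho)$ and $\ph_\alpha(\rho)$ converge as $\rho\to\infty$, locally uniformly in $\alpha$. They are thus continuous in $(\alpha,\rho)\in\R\times[0,\infty]$, and $\partial_\alpha\psi_\alpha=\ph_\alpha$ holds at $\rho=\infty$ as well. By (ii) and \eqref{mono}, for $\alpha>0$,
\begin{equation}\label{cross}
\text{if $\psi_\alpha$ first reaches $\tfrac\pi2$ at a point $\rho_0\in[R,\infty)$, then $\psi_\alpha>\tfrac\pi2$ on $(\rho_0,\infty]$.}
\end{equation}

\subsection{Ordering of the profiles}

Define
$$
I=\{\alpha\in\R:\ |\psi_\alpha|<\tfrac\pi2\text{ on }[0,R]\}.
$$

\begin{proposition}\label{prop:order}
If $\alpha\in I$, then $\ph_\alpha>0$ on $(0,\infty]$. Moreover $I=(-\alpha_1,\alpha_1)$ for some $\alpha_1\in(0,\infty]$.
\end{proposition}

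\begin{proof}
By symmetry we may take $\alpha\ge0$. For $\alpha=0$, equation \eqref{lin} reads $(m\ph_0')'=(d-1)m\ph_0/\rho^2$, so $\ph_0$ is increasing.

Let $\alpha>0$, and write $\ph=\ph_\alpha$ and $p=\rho\psi_\alpha'$. On $(0,R]$, the function $mp=\rho\cdot m\psi_\alpha'$ is positive and increasing. Applying $\rho\partial_\rho$ to $\rho^2L\psi_\alpha=f(\psi_\alpha)$ gives $Lp=f'(\psi_\alpha)p/\rho^2-p$. Together with \eqref{lin}, this yields
$$
\big(m(\ph'p-\ph p')\big)'=m\ph p .
$$
As $\rho\to0$, we have $m(\ph'p-\ph p')\to0$ and $\ph/p\to1/\alpha$. So $\ph/p$ increases as long as it is positive, hence on all of $(0,R]$. The product $m\ph=(\ph/p)\cdot mp$ is therefore positive and increasing on $(0,R]$. Lemma~\ref{lem:tail}(ii), with $\rho_0=R$, gives $\ph>0$ on $(0,\infty]$.

The set $I$ is open and symmetric, and contains $0$. Suppose that one of its components has a left endpoint $\beta>0$. For $\alpha$ in that component, the first part gives $0\le\psi_\beta\le\psi_\alpha<\frac\pi2$ on $[0,R]$. Thus $\beta\in I$, a contradiction.
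\end{proof}

It follows that $\alpha\mapsto\psi_\alpha(\infty)$ is an increasing $C^1$ diffeomorphism from $I$ onto an interval $(-\ell_1,\ell_1)$. For $|\ell|<\ell_1$, let $\psi[\ell]$ be the profile $\psi_\alpha$ with $\alpha\in I$ and limit $\ell$. We have shown that
\begin{equation}\label{order}
0\le\psi[\ell']-\psi[\ell]\le C(\ell'-\ell)\quad\text{on }[0,\infty]\qquad\text{if }-\ell_1<\ell\le\ell'<\ell_1,
\end{equation}
with $C$ uniform for $\ell,\ell'$ in a compact subinterval.

\subsection{Extent of the family}

\begin{proposition}\label{prop:range}
If $3\le d\le6$, then $\ell_1>\frac\pi2$. If $d\ge7$, then $|\psi_\alpha|<\frac\pi2$ on $[0,\infty)$ for every $\alpha$, and $\ell_1=\frac\pi2$.
\end{proposition}

\begin{proof}
\underline{Step 1: If $\alpha_1<\infty$, then $\ell_1>\frac\pi2$.} On $[0,R]$ we have $0\le\psi_{\alpha_1}\le\frac\pi2$, and the value $\frac\pi2$ is attained since $\alpha_1\notin I$. By \eqref{mono}, it is attained only at $R$. Now \eqref{cross} gives $\ell_1=\psi_{\alpha_1}(\infty)>\frac\pi2$.

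\step{Step 2: If $\alpha_1=\infty$, then $d\ge7$ and $\ell_1\ge\frac\pi2$.} The function $\psi_\alpha(\rho/\alpha)$ has slope $1$ at the origin and solves \eqref{ode} with $\frac\rho2$ replaced by $\frac{\rho}{2\alpha^2}$. The fixed point construction depends continuously on this coefficient. So, as $\alpha\to\infty$, the function converges locally uniformly to the solution of
$$
Q''+\frac{d-1}\rho Q'=\frac{f(Q)}{\rho^2},\qquad Q(0)=0,\quad Q'(0)=1 .
$$
As $\alpha_1=\infty$, this limit is nondecreasing and at most $\frac\pi2$. The function $q(s)=Q(e^s)$ solves $\ddot q+(d-2)\dot q=f(q)$ and has a limit $q_\infty\in(0,\frac\pi2]$. Then $\dot q\to f(q_\infty)/(d-2)$, which forces $(q,\dot q)\to(\frac\pi2,0)$. The characteristic equation at this equilibrium is $\lambda^2+(d-2)\lambda+d-1=0$. For $3\le d\le6$ its roots are not real, so the orbit would spiral and $q$ would exceed $\frac\pi2$. Hence $d\ge7$.

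By \eqref{mono} and \eqref{cross}, $\psi_\alpha(\infty)\ge\psi_\alpha(\rho/\alpha)$ whenever $\alpha\ge\rho/R>0$. Letting $\alpha\to\infty$ and then $\rho\to\infty$ gives $\ell_1\ge\frac\pi2$.

\step{Step 3: The case $d\ge7$.} Let $\alpha\in\R$ and $v=\frac\pi2-\psi_\alpha$. As long as $v>0$, we have $\rho^2Lv=-f(v)\ge-(d-1)v$. Since $2(d-4)\ge d-1$, this gives
$$
\Big(\frac m{\rho^4}(\rho^2v)'\Big)'=\frac m{\rho^2}\Big(Lv+\frac{2(d-4)}{\rho^2}v+v\Big)>0 .
$$
The quantity differentiated on the left vanishes at $0$. So $\rho^2v$ increases, and $v$ never vanishes. By symmetry $|\psi_\alpha|<\frac\pi2$ for every $\alpha$. Thus $\alpha_1=\infty$ and $\ell_1\le\frac\pi2$, with equality by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
By \eqref{mono} and \eqref{cross}, $\psi[\ell]$ is nondecreasing with values in $[0,\frac\pi2)$ when $0\le\ell\le\frac\pi2$, and it crosses $\frac\pi2$ exactly once when $\frac\pi2<\ell<\ell_1$. Existence follows by setting
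$$
\psi_N[\ell]=\psi[\ell],\qquad\psi_S[\ell]=\pi-\psi[\pi-\ell],
$$
and taking $0<\delta^*<\min(\ell_1-\frac\pi2,\frac\pi2)$ when $d\le6$. A north pole profile with values in $[0,\frac\pi2]$ cannot reach $\frac\pi2$, by \eqref{mono}. Its slope lies in $I$, which gives uniqueness in (i). For $d\ge7$ we have $I=\R$, and every south pole profile stays above $\frac\pi2$. This gives uniqueness in (iii).
\end{proof}

\section{Stability of the expanders}\label{sec:stability}

We now prove Theorem~\ref{thm:main}. The symmetry $h\mapsto\pi-h$ is a reflection of the sphere, so it is enough to treat $\psi=\psi[\ell]$ with $|\ell|<\ell_1$. Write
$$
\Psi_\ell(t,r)=\psi[\ell](r/\sqrt t),\qquad\Psi_\ell(0,r)=\ell .
$$
For $r>0$, these functions solve the equation in \eqref{pde} and are continuous up to $t=0$. By \eqref{order}, they increase with $\ell$.

\step{Step 1: Construction of the solution.} For $\ve>0$, let $h^\ve$ be the bounded solution of the equation in $\{t>0,\ r>\ve\}$ with
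$$
h^\ve(0,r)=h_0(r-\ve),\qquad h^\ve(t,\ve)=\Psi_\ell(t,\ve).
$$
The data agree at the corner, so $h^\ve$ exists by (P1). Integer multiples of $\pi$ are solutions. Comparison with them gives $|h^\ve-\ell|\le M$, with $M\ge1$ independent of $\ve$.

By (P3), along some sequence $\ve\to0$ the functions $h^\ve$ converge locally uniformly in $\{t>0,\ r>0\}$ to a bounded function $h$. By dominated convergence, \eqref{weak} holds for test functions vanishing near $x=0$. For a general $\xi$, use $\chi_\ve\xi$. The terms containing derivatives of $\chi_\ve$ are $O(\ve^{d-2})$, and $r^{-2}$ is locally integrable. So $h$ is a bounded solution of \eqref{pde} on $[0,\infty)$.

\step{Step 2: Trapping between two expanders.} Let $\eta>0$ satisfy $|\ell|+3\eta<\ell_1$. Choose $b>0$ such that $|h_0-\ell|\le\eta$ on $[0,2b]$. Then choose $T>0$ such that
$$
12dMT\le\eta b^2\qquad\text{and}\qquad|\Psi_{\ell\pm3\eta}(t,b)-(\ell\pm3\eta)|\le\eta\quad\text{for }t\le T .
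$$
For $\ve<b/2$, Lemma~\ref{lem:annulus} applied to $h^\ve-\ell$ gives $|h^\ve(t,b)-\ell|\le2\eta$ for $t\le T$. Hence
$$
\Psi_{\ell-3\eta}\le h^\ve\le\Psi_{\ell+3\eta}
$$
holds at $r=b$ for $t\le T$. It holds at $t=0$ for $\ve\le r\le b$ by the choice of $b$, and at $r=\ve$ by \eqref{order}. By the comparison principle (P2), it holds on $[0,T]\times[\ve,b]$. Since $b$ and $T$ do not depend on $\ve$,
\begin{equation}\label{trap}
\Psi_{\ell-3\eta}\le h\le\Psi_{\ell+3\eta}\qquad\text{on }(0,T]\times(0,b].
\end{equation}

\step{Step 3: Conclusion.} By \eqref{order} and \eqref{trap}, $|h-\Psi_\ell|\le C\eta$ on $(0,T]\times(0,b]$. The solution $h$ was fixed before $\eta$ was chosen, so this proves (i).

If $\eta_0=\|h_0-\ell\|_\infty$ is small, then $\Psi_{\ell-\eta_0}\le h^\ve\le\Psi_{\ell+\eta_0}$ holds at $t=0$ and at $r=\ve$, hence for all $t\ge0$ and $r\ge\ve$. Letting $\ve\to0$ and using \eqref{order} proves (ii).

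Finally, fix one value of $\eta$. North pole profiles are $O(\frac\rho{1+\rho})$. Using \eqref{trap} for $r\le b$, and the boundedness of $h$ for $r\ge b$, we obtain
\begin{equation}\label{size}
|h(t,r)|\lesssim\frac r{r+\sqrt t}\qquad\text{for }0<t<T,\ r>0 .
\end{equation}
Proposition~\ref{prop:energy} now gives (iii). \qed

\begin{remark}
Only \eqref{order}, for limits close to $\ell$, was used. It holds near every profile with $\ph_\alpha>0$ on $(0,\infty]$, because this condition is open in $\alpha$. So the same proof covers every expander treated in~\cite[Theorem 3.1]{GGM}, and nothing is lost by our choice of $\delta^*$.
\end{remark}

\section{Uniqueness of bounded solutions}\label{sec:unique}

We prove both parts of Theorem~\ref{thm:unique} together. In part (ii), let $g$ and $h$ be the two solutions. In part (i), let $g$ be the solution of Section~\ref{sec:stability} with $\ell=h_0(0)$, let $T$ be as in \eqref{size}, and let $h$ be any solution as in the statement. We must show that $w=h-g$ vanishes.

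\subsection{Reduction to a barrier}

By (P3), $g$ and $h$ are smooth for $t,r>0$, and
\begin{equation}\label{diff}
w_t-\Delta w=-\frac{f(g+w)-f(g)}{r^2}=:\frac{c\,w}{r^2},\qquad|c|\le d-1 .
\end{equation}
Extended by zero to $t<0$, the function $w$ still solves \eqref{diff} weakly. So for $r>0$ it is continuous up to $t=0$, where it vanishes. Suppose that $w\not\equiv0$, and let $t_0\in[0,T)$ be the largest time such that $w=0$ on $[0,t_0]$. For $b>0$ and small $\delta>0$, put
$$
D=(t_0,t_0+\delta]\times(0,b],\qquad N(s)=\sup\{|w(t,r)|:\ t_0\le t\le t_0+\delta,\ r\ge s\}.
$$
We shall find $b,\gamma>0$ and $K\ge1$ such that, for all small $\delta$ and all $\mu>N(b)$,
\begin{equation}\label{inner}
|w|\le K\mu\,(b/r)^\gamma\qquad\text{on }D .
\end{equation}
This gives $N(b/2)\le2^\gamma KN(b)$. On the other hand, Lemma~\ref{lem:annulus}, applied at each radius $\ge b$, gives $N(b)\le12d\,\delta\,b^{-2}N(b/2)$. For small $\delta$ it follows that $N(b)=0$. Then \eqref{inner} gives $w=0$ on $D$ as well, contradicting the choice of $t_0$.

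To prove \eqref{inner}, it suffices to find a supersolution $B$ on $D$ of the equations satisfied by $w$ and $-w$ such that
$$
\mu\le B\le K\mu\,(b/r)^\gamma,\qquad B\to\infty\ \text{ uniformly as }r\to0 .
$$
Indeed, $w$ is bounded, so (P2) applies on $\ve\le r\le b$ for all small $\ve$ and gives $|w|\le B$.

\subsection{Proof of (ii)}

Take $b=1$ and $B=\mu r^{-2}$. Then $-r^2\Delta B=2(d-4)B\ge(d-1)B\ge cB$. \qed

\subsection{Proof of (i)}

There are two cases.

\step{Case 1: $t_0>0$ or $\ell=0$.} By \eqref{size} if $t_0>0$, and by Theorem~\ref{thm:main}(i) if $t_0=\ell=0$, we have $|g|\le\frac13$ on $D$ for small $b$ and $\delta$. Let $k=\sqrt{d-1}$, and define $B=B(r)$ by
$$
rB'=-k\sqrt{\sin^2B+\mu^2},\qquad B(b)=\mu .
$$
For $r\le b$ we have $B\ge\mu$, so $k\mu\le-rB'\le2kB$. Hence $\mu+k\mu\log(b/r)\le B\le\mu(b/r)^{2k}$. Differentiating the equation gives $(r\partial_r)^2B=f(B)$, and therefore
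$$
r^2\Delta B=f(B)+(d-2)rB'\le f(B)-(d-2)k\,|\sin B| .
$$
On the other hand,
$$
f(g+B)-f(g)=k^2\cos(B+2g)\sin B\ge f(B)-\tfrac23k^2|\sin B| .
$$
Since $\frac23\sqrt{d-1}\le d-2$ for $d\ge3$, the function $B$ is a supersolution of \eqref{diff} in its nonlinear form. The function $-w$ solves the same equation with $-g$ in place of $g$, so $B$ serves for it too.

\step{Case 2: $t_0=0$ and $0<\ell<\frac\pi2$.} Use \eqref{trap} for $g$ with $\eta$ small, and the hypothesis on $h$. They give $\kappa>0$ such that, for small $b$ and $\delta$,
$$
v:=\tfrac\pi2-g\in[2\kappa,\tfrac\pi2],\qquad\tilde v:=\tfrac\pi2-h\in[0,\tfrac\pi2]\qquad\text{on }D .
$$
We have $v_t-\Delta v=f(v)/r^2\ge0$. Since $f$ is concave on $[0,\frac\pi2]$ and $f(0)=0$,
$$
c=\frac{f(v)-f(\tilde v)}{v-\tilde v}\le\frac{f(v)}v ,
$$
where the quotient means $f'(v)$ if $\tilde v=v$. Set $\theta=1-2\kappa/\pi\in(0,1)$, so that $v-\kappa\le\theta v$, and put
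$$
B=\mu\,\Phi^\theta P^{1-\theta},\qquad\Phi=\frac{v-\kappa}\kappa,\qquad P=\frac br .
$$
As $1\le\Phi\le\frac\pi{2\kappa}$, this function has the required size. Since $\Delta P\le0$,
$$
\frac{B_t-\Delta B}B=\theta\,\frac{\Phi_t-\Delta\Phi}\Phi-(1-\theta)\frac{\Delta P}P+\theta(1-\theta)\Big|\nabla\log\frac\Phi P\Big|^2
\ge\frac{\theta f(v)}{(v-\kappa)r^2}\ge\frac c{r^2}.
$$
So $B$ is a supersolution of \eqref{diff} in its linear form, which both $w$ and $-w$ satisfy. \qed

\appendix

\section{Some parabolic results}\label{app}

\subsection{Standard facts}

We use the following classical statements; see for instance~\cite{LSU}. They are applied only away from $r=0$.
\begin{itemize}
\item[(P1)] Let $\ve>0$, and prescribe bounded continuous radial data on the parabolic boundary of $\{t>0,\ r>\ve\}$. In this region the nonlinearity $f(h)/r^2$ is smooth, bounded and globally Lipschitz in $h$, and the equation in \eqref{pde} has a bounded radial solution, smooth inside and continuous up to the boundary.
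\item[(P2)] Let $F(t,r,z)$ be uniformly Lipschitz in $z$ on $(t_0,t_1]\times\{\ve<r<b\}$, where $b\le\infty$. If a bounded classical subsolution and a bounded classical supersolution of $z_t-\Delta z=F(t,r,z)$ are ordered on the parabolic boundary, they are ordered inside.
\item[(P3)] Let $z_t-\Delta z=F$ weakly in a cylinder, with $z$ and $F$ bounded. On any subcylinder at positive distance from the parabolic boundary, $|\nabla z|$ and a H\"older norm of $z$ are $\lesssim\|z\|_\infty+\|F\|_\infty$. If $z$ has Lipschitz initial data $z_0$, this holds up to the initial time after adding $\|\nabla z_0\|_\infty$ on the right. By iteration, bounded solutions of \eqref{pde} are smooth for $t,r>0$.
\end{itemize}

\subsection{An estimate on annuli}

\begin{lemma}\label{lem:annulus}
Let $z$ be continuous on $[t_0,t_1]\times[\frac b2,\frac{3b}2]$ and smooth inside. Assume that $|z|\le M$, $|z_t-\Delta z|\le(d-1)M/r^2$ and $|z(t_0,\cdot)|\le\eta$. Then $|z(t,b)|\le\eta+12dM(t-t_0)/b^2$.
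\end{lemma}

\begin{proof}
Let $B=\eta+Mb^{-2}\big(4(r-b)^2+12d(t-t_0)\big)$. Then $B\ge|z|$ on the parabolic boundary. Since $\Delta(r-b)^2\le2d$, we have $B_t-\Delta B\ge4dM/b^2\ge(d-1)M/r^2$. The maximum principle gives $|z|\le B$.
\end{proof}

\subsection{The local energy identity}

\begin{proposition}\label{prop:energy}
Let $h$ be a bounded solution of \eqref{pde} on $[0,T)$ satisfying \eqref{size}, and assume that $|h_0|+r|h_0'|+r^2|h_0''|$ is bounded. Then $u\in H^1_{\rm loc}([0,T)\times\R^d)$ is a weak solution of \eqref{flow}, and equality holds in \eqref{energy}, for $\tau$ of any sign.
\end{proposition}

\begin{proof}
\underline{Step 1: Derivative bounds.} Fix a point $(t_1,r_1)$, and set $s=t_1/r_1^2$ and $z(t,r)=h(r_1^2t,r_1r)$. On the annulus $\frac12<r<2$, the function $z$ solves a heat equation with right side $F=-f(z)/r^2$, where $|F|\lesssim|z|$ and $|\nabla F|\lesssim|z|+|\nabla z|$. We apply (P3) first to $z$, then to its spatial derivatives on a smaller cylinder, and read off $z_t$ from the equation.

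If $s\ge2$, we work on the time interval $(s-1,s]$, where $|z|\lesssim s^{-1/2}$ by \eqref{size}. If $s<2$, we work on $[0,s]$, and use that $z(0,\cdot)$ is bounded in $W^{2,\infty}$ on the annulus, uniformly in $r_1$. In both cases $|\nabla z|+|\nabla^2z|+|z_t|\lesssim(1+\sqrt s)^{-1}$ at $(s,1)$. Scaling back,
$$
r|h_r|+r^2|h_{rr}|+r^2|h_t|\lesssim\frac r{r+\sqrt t}.
$$
Consequently
$$
|\nabla u|^2=h_r^2+\frac{d-1}{r^2}\sin^2h\lesssim\frac1{r^2+t},\qquad|u_t|^2=h_t^2\lesssim\frac1{r^2(r^2+t)} .
$$
Since $\int_0^T\frac{dt}{r^2+t}=\log(1+T/r^2)$ and $d\ge3$, we get $u\in H^1_{\rm loc}([0,T)\times\R^d)$.

\step{Step 2: The identity.} Away from $x=0$, the map $u$ solves \eqref{flow} classically for $t>0$, and $\nabla u(t)\to\nabla u_0$ locally uniformly as $t\to0$, by the bounds on $h_t$ and $h_{rr}$. Multiply \eqref{flow} by $\chi_\ve(\tau u_t+X^j\partial_ju)$, which is orthogonal to $u$, and integrate by parts. This gives equality in \eqref{energy} for the pair $(\chi_\ve\tau,\chi_\ve X)$. The terms containing $\nabla\chi_\ve$ are bounded by
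$$
\frac C\ve\int_0^T\!\!\int_{\ve<r<2\ve}\big(|\nabla u|^2+|\nabla u||u_t|\big)\,dx\,dt\lesssim\ve^{d-2}\log\Big(1+\frac T{\ve^2}\Big),
$$
which tends to $0$ with $\ve$. The other terms converge by dominated convergence. The same cutoff shows that $u$ solves \eqref{flow} weakly across $x=0$.
\end{proof}

\end{document}
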